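\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{On Asymptotic Statistical Inference for Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gill and Gu\c{t}\u{a} proved that $N$ times the Bayes risk for estimating a quantum state from $N$ copies is asymptotically at least the prior mean of the Holevo bound. We extend this result from states to finite-dimensional quantum channels and turn it into an exact limit, for any number of parameters. The constant is the prior mean of a semidefinite program for one use of the channel. No adaptive strategy beats it, even with indefinite causal order, and two parallel rounds attain it. We also find the exact limit for a single parallel round.
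\end{abstract}

\section{Introduction}

This paper determines the best asymptotic accuracy with which an unknown quantum device can be estimated. The device is a channel $\Lambda_\theta$, depending on a vector $\theta$ of parameters, and it may be used $N$ times. If it has no input, it just emits copies of a state, and the statistician only has to choose a measurement and an estimator. If it has an input, there is also a problem of experimental design. The inputs may be entangled with each other and with auxiliary systems, and the output of one use may be processed coherently and fed into the next. Different components of $\theta$ may call for incompatible inputs as well as incompatible measurements.

Suppose that we estimate a vector function $\psi(\theta)$, with risk and Bayes risk
\[
R^{(N)}(\theta)=\E_\theta(\widehat\psi-\psi(\theta))^\top G(\theta)(\widehat\psi-\psi(\theta)),
\qquad R^{(N)}(\pi)=\E_\pi R^{(N)} .
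\]
For states, the main result of \citet{GG} is
\begin{equation}\label{old}
\liminf_{N\to\infty}NR^{(N)}(\pi)\ \ge\ \E_\pi\,\cC^{\rm Holevo}_{G_0},\qquad G_0=\psi'^\top G\psi' ,
\end{equation}
where the integrand is the quantum Cram\'er--Rao bound of \citet{Holevo}. They assume that $G_0$ is nonsingular, that the prior is smooth and vanishes on the boundary of its support, and that a certain information functional of the prior is finite. Pointwise versions of (\ref{old}), and its attainability, are now well understood \citep{HM,KG,YFG,YCH,FY,Zhou}.

For channels, a sharp theory exists when there is one parameter. Building on \citet{FI}, \citet{DKG} and \citet{DM}, \citet{ZJ} found the asymptotic Fisher information. Sequential strategies do not improve its leading term \citep[see also][]{KGAD}. \citet{WLP} showed the same for indefinite causal order, and named Bayesian and multiparameter estimation as settings where an advantage might remain.

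Less is known for several parameters. The bound of \citet{AD} accounts for incompatible inputs, but not for incompatible measurements. Bounds based on the right logarithmic derivative \citep{KW} were extended to indefinite causal order by \citet{HO}; under rank and support conditions they determine the order $1/N$ of the risk, but not its constant. There are optimization programs for fixed $N$, whose size grows with $N$ \citep{ABM,ZZ,HO}. There are also results for models in which the risk can decay like $N^{-2}$ \citep{GZJD}, and an exact constant for a completely unknown isometry \citep{YMM}. To our knowledge the constant for a general model has not been found.

We show that it comes from one change in Holevo's formula. The covariance of two output observables $X,X'$ is replaced by the expectation, in the input state, of
\begin{equation}\label{Gamma}
\Gamma_\theta(X,X')=\Lambda_\theta^\dagger(XX')-\Lambda_\theta^\dagger(X)\Lambda_\theta^\dagger(X') ,
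\end{equation}
where $\Lambda^\dagger_\theta$ is the adjoint map. This is the part of the covariance that the channel itself adds. We obtain a number $\cC(\theta,\sigma)$ for each input density matrix $\sigma$, and we prove, for smooth identifiable models and arbitrary compactly supported prior densities, that
\begin{align}
\lim_{N\to\infty}\ \inf_{\text{all strategies}}NR^{(N)}(\pi)&=\E_\pi\inf_\sigma\cC(\theta,\sigma),\label{main1}\\
\lim_{N\to\infty}\ \inf_{\text{parallel strategies}}NR^{(N)}(\pi)&=\inf_\sigma\E_\pi\,\cC(\theta,\sigma).\label{main2}
\end{align}
The first infimum includes strategies with indefinite causal order. Its limit is attained by two parallel rounds joined by one classical message. Thus the whole first-order value of adaptivity lies in exchanging an infimum and an expectation. No assumption is made about ranks or spectra. For a channel with no input, the lower bound in (\ref{main1}) is (\ref{old}), without the conditions on $G_0$ and on the prior density. Our results concern the coefficient of $1/N$ only: when it vanishes, as for unitary channels, they say that the optimal risk is $o(1/N)$.

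The proof has three new ingredients. The first is a dual formula for $\cC$, which takes the role of the dual Holevo bound of Gill and Gu\c{t}\u{a}. The second is a local argument that lets the van Trees inequality work when ranks vary with $\theta$. The third is an explicit entangled input which, asymptotically, cancels the input fluctuations of all observables at once and leaves only the noise (\ref{Gamma}).

Section 2 defines the model and the bound. Section 3 proves the lower bounds, and Section 4 shows that they are attained. Two examples are worked out in the appendix.

\section{Quantum statistics: repeated use of a parametric channel}

Throughout, $\Theta\subseteq\R^p$ is open, and $\theta\mapsto\Lambda_\theta$ and $\psi:\Theta\to\R^q$ are $C^1$. The $q\times p$ derivative of $\psi$ is $\psi'$, and $G(\theta)$ is continuous, real and positive-definite. We write $\partial_c=\sum_jc_j\partial/\partial\theta_j$. Inner products are linear in the second argument, $\|\cdot\|$ is the operator norm, and identity factors in tensor products are usually omitted.

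\paragraph{Channels and strategies.}
Let $A$ and $B$ be finite-dimensional Hilbert spaces, with $d=\dim A$. A channel is a completely positive trace-preserving map from matrices on $A$ to matrices on $B$. The Choi matrix of a linear map $\Phi$ is $J(\Phi)=\sum_{ij}\Phi(|i\rangle\langle j|)\otimes|i\rangle\langle j|$. For operators $D,D':A\to B\otimes E$ put
\[
\Phi_{D,D'}(x)=\tr_E(DxD'^*).
\]
Every channel equals $\Phi_{V,V}$ for an isometry $V$, called a dilation. The dilation is minimal if $\dim E$ is the rank of the Choi matrix.

A \emph{strategy} for $N$ uses is a measure $T$ on an outcome space $\mathcal X$, with values in the non-negative matrices on $(B\otimes A)^{\otimes N}$, such that the multilinear form
\[
w(\Phi_1,\dots,\Phi_N)=\tr\bigl[T(\mathcal X)\,J(\Phi_1)\otimes\dots\otimes J(\Phi_N)\bigr]
\]
equals $1$ whenever all the $\Phi_t$ are channels. The outcome has law
\[
P_\theta(dx)=\tr\bigl[T(dx)J(\Lambda_\theta)^{\otimes N}\bigr],
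\]
and $\widehat\psi$ is any measurable function of it. This definition covers all sequential experiments with quantum memory \citep{CDP} and all processes with indefinite causal order \citep{OCB}.

\medskip\noindent\emph{Example}: a \emph{parallel} strategy prepares a fixed state of $N$ inputs and an auxiliary system, applies the channel to each input, and makes an arbitrary joint measurement. We write $\sigma_t$ for the reduced state of input $t$, and $\overline\sigma=N^{-1}\sum_t\sigma_t$. A \emph{two-round} strategy consists of two parallel strategies, with $N$ uses in total, the second chosen according to the outcome of the first.\hfill$\square$

\begin{fact}\label{factw}
{\rm(i)} If $\tr\Phi_t(x)=\lambda_t\tr x$ for all $x$ and $t$, then $w(\Phi_1,\dots,\Phi_N)=\prod_t\lambda_t$.

{\rm(ii)} If $\Phi_t$ is completely positive with $\tr\Phi_t(x)=\tr(x\gamma)$, and all other arguments are channels, then $w\le\|\gamma\|$. For a parallel strategy, $w=\tr(\sigma_t\gamma)$.
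\end{fact}

For (i), note that the completely depolarizing channel has a positive-definite Choi matrix. It therefore remains a channel under any small perturbation that preserves self-adjointness and has traceless outputs. So the channels span the space of maps in (i), and the identity follows by multilinearity. For (ii), $w$ is non-negative on completely positive maps. Adding $x\mapsto\tr[x(\|\gamma\|\one-\gamma)]\,\tau$ to $\Phi_t$, for any state $\tau$, gives $\|\gamma\|$ times a channel. The parallel case is immediate.

\paragraph{A Holevo bound for channels.}
For a self-adjoint $q\times q$ matrix $Z$ put
\[
\ell_G(Z)=\min\{\tr G\Sigma:\ \Sigma\text{ real symmetric},\ \Sigma\ge Z\}.
\]
The following is standard; real and imaginary parts are taken entrywise.

\begin{fact}\label{factl}
$\displaystyle \ell_G(Z)=\tr G\Re Z+\bigl\|G^{1/2}(\Im Z)G^{1/2}\bigr\|_1=\max_{W\ge0,\ \Re W=G}\ \sum_{ab}W_{ab}Z_{ab}$.
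\end{fact}

Indeed, $\sum W_{ab}Z_{ab}\le\tr G\Sigma$ for all admissible $W$ and $\Sigma$. After reducing to $G=\one$, equality holds for $\Sigma=\Re Z+|\Im Z|$ and $W=\one-iO$, where $O$ is the partial isometry in the polar decomposition of $\Im Z$.

Let $\sigma$ be an invertible density matrix on $A$, and let $A'$ be a copy of $A$. Put
\[
\phi_\sigma=\sum_i\sigma^{1/2}|i\rangle\otimes|i\rangle\in A\otimes A',\qquad
\rho_{\theta,\sigma}=\Lambda_\theta(|\phi_\sigma\rangle\langle\phi_\sigma|).
\]
Self-adjoint matrices $X=(X_1,\dots,X_q)$ on $B\otimes A'$ are \emph{feasible} at $(\theta,\sigma)$ if
\begin{equation}\label{feas}
\tr(X_a\,\partial_j\rho_{\theta,\sigma})=\psi'_{aj}(\theta)\quad\text{for all }a,j.
\end{equation}

\begin{definition}
With $Z_{ab}(X)=\langle\phi_\sigma,\Gamma_\theta(X_a,X_b)\phi_\sigma\rangle$ and $\inf\emptyset=\infty$, let
\[
\cC(\theta,\sigma)=\inf_{X\ {\rm feasible}}\ell_{G(\theta)}(Z(X)),\qquad \cC(\theta)=\inf_{\sigma>0}\cC(\theta,\sigma).
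\]
\end{definition}

These are semialgebraic functions of $J(\Lambda_\theta)$, its derivatives, $\psi'$, $G$ and $\sigma$, so they are Borel functions of $\theta$.

If $G_0=\psi'^\top G\psi'$ is nonsingular, the bounds for $\psi$ with weight $G$ equal those for $\theta$ with weight $G_0$. In one direction, replace $X$ by $\psi'X$. In the other, replace $X$ by $LX$, where $L=G_0^{-1}\psi'^\top G$ satisfies $L\psi'=\one$ and $L^\top G_0L\le G$.

\medskip\noindent\emph{Example}: if $d=1$, the channel is a state $\rho_\theta$ and $Z_{ab}=\tr(\rho_\theta X_aX_b)-\tr(\rho_\theta X_a)\tr(\rho_\theta X_b)$. So $\cC(\theta)$ is the Holevo bound in (\ref{old}).\hfill$\square$

\section{An asymptotic Bayesian information bound for channels}

\begin{theorem}\label{lower}
Suppose that $\theta\mapsto\Lambda_\theta$ is $C^2$, or that it is $C^1$ and $d=1$. Let $\pi$ be any probability density on $\Theta$. Every sequence of strategies and estimators satisfies
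\begin{equation}\label{low1}
\liminf_{N\to\infty}NR^{(N)}(\pi)\ \ge\ \E_\pi\,\cC(\theta).
\end{equation}
If the strategies are parallel, then
\begin{equation}\label{low2}
\liminf_{N\to\infty}NR^{(N)}(\pi)\ \ge\ \inf_{\sigma>0}\E_\pi\,\cC(\theta,\sigma).
\end{equation}
\end{theorem}

We first write $\cC$ as a supremum. Each term of the supremum will give an information inequality, to which the van Trees argument can be applied.

Fix $\theta$ and a minimal dilation $V$ of $\Lambda_\theta$. A pair consisting of $c\in\R^p$ and $D:A\to B\otimes E$ is \emph{horizontal} if
\begin{equation}\label{hor}
\Phi_{D,V}+\Phi_{V,D}=\partial_c\Lambda_\theta,\qquad V^*D=0 .
\end{equation}
A \emph{certificate} consists of horizontal pairs $(c_a,D_a)$, $a=1,\dots,q$, and a complex matrix $W>0$ with $\Re W=G(\theta)$. We let $C$ be the matrix with rows $c_a$, and put
\begin{equation}\label{alpha}
\alpha=\sum_{ab}(W^{-1})_{ab}D_a^*D_b\ \ge0 .
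\end{equation}

\begin{theorem}\label{dual}
With suprema over all certificates,
\begin{align}
\cC(\theta,\sigma)&=\sup\,\{2\tr C\psi'^\top-4\tr\sigma\alpha\},\label{d1}\\
\cC(\theta)&=\sup\,\{2\tr C\psi'^\top-4\|\alpha\|\}.\label{d2}
\end{align}
\end{theorem}

\begin{proof}
Write $\phi=\phi_\sigma$, $\rho=\rho_{\theta,\sigma}$, $Q=\one-VV^*$ and $x_a=QX_aV\phi$. Since $\Lambda^\dagger_\theta(X)=V^*XV$, we have $Z_{ab}=\langle x_a,x_b\rangle$. Since $\sigma$ is invertible, $D\mapsto D\phi$ is a bijection onto $B\otimes E\otimes A'$, with $\langle D\phi,D'\phi\rangle=\tr\sigma D^*D'$. For the same reason, a pair with $V^*D=0$ is horizontal exactly when
\begin{equation}\label{hor2}
\tr(Y\partial_c\rho)=2\Re\langle QYV\phi,D\phi\rangle\quad\text{for all self-adjoint $Y$ on $B\otimes A'$}.
\end{equation}
For a feasible $X$ and a certificate, therefore,
\[
2\tr C\psi'^\top=2\Re\sum_a\langle x_a,2D_a\phi\rangle\le\sum_{ab}W_{ab}Z_{ab}+4\tr\sigma\alpha .
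\]
By Fact \ref{factl} this proves ``$\ge$'' in (\ref{d1}).

If no $X$ is feasible, there is a $c$ with $\partial_c\Lambda_\theta=0$ and $\psi'c\ne0$. Taking $D_a=0$ and $C=s(\psi'c)c^\top$ with $s\to\infty$ shows that the supremum is infinite. Otherwise put $F_W(X)=\sum W_{ab}\langle x_a,x_b\rangle$. This is a non-negative quadratic form in $X$, and it is linear in $W$ on the compact convex set $\{W\ge0:\Re W=G\}$. The minimax theorem \citep{Sion} gives
\[
\cC(\theta,\sigma)=\sup_W\ \min_{X\ \rm feasible}F_W(X).
\]
We may restrict to $W>0$, because $(1-\epsilon)W+\epsilon G\ge(1-\epsilon)W$. Fix such a $W$ and a minimizer $X$. There is a real matrix $C$ of Lagrange multipliers such that, for all $a$ and all self-adjoint $Y$,
\[
\Re\sum_bW_{ab}\langle QYV\phi,x_b\rangle=\tr(Y\partial_{c_a}\rho).
\]
Define $D_a$ by $D_a\phi=\frac12\sum_bW_{ab}x_b$. Then $V^*D_a=0$ and (\ref{hor2}) holds, so we have a certificate. Taking $Y=X_a$ and summing gives $\tr C\psi'^\top=F_W(X)$. The definition of $D_a$ gives $4\tr\sigma\alpha=F_W(X)$. So the certificate has value $F_W(X)$, and (\ref{d1}) follows.

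Let $f_\theta(\sigma)$ be the right side of (\ref{d1}), now allowing singular $\sigma$. Put $\sigma_\epsilon=(1-\epsilon)\sigma+\epsilon\one/d$. Since $\sigma_\epsilon\ge(1-\epsilon)\sigma$, and the pairs of a certificate can be rescaled,
\begin{equation}\label{sing}
f_\theta(\sigma)\ge(1-\epsilon)\,\cC(\theta,\sigma_\epsilon).
\end{equation}
Hence $\cC(\theta)$ is the infimum of $f_\theta$ over the compact set of all density matrices. If $\mathbf D$ is the column formed by the $D_a$, then
\begin{equation}\label{schur}
\gamma\ge\alpha\quad\Longleftrightarrow\quad\begin{pmatrix}\gamma&\mathbf D^*\\ \mathbf D&W\otimes\one\end{pmatrix}\ge0 .
\end{equation}
So the pairs (certificate, $\gamma$) with $\gamma\ge\alpha$ form a convex set. The minimax theorem, applied to $2\tr C\psi'^\top-4\tr\sigma\gamma$, gives (\ref{d2}).
\end{proof}

Taking $\gamma=\lambda\one$ in (\ref{schur}) exhibits (\ref{d2}) as a semidefinite program. For one parameter, with $\psi=\theta$ and $G=1$, its value is $1/(4\min\|D^*D\|)$, minimized over horizontal pairs $(1,D)$. This is the constant of \citet{ZJ}. The bound of \citet{AD} corresponds to certificates with $W=G$. The imaginary part of $W$ accounts for incompatible measurements, as it does in dual forms of the Holevo bound for states \citep[cf.][]{Yam}.

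Next comes the information inequality. In its proof, the splitting into two orthogonal components and the cancellation of cross terms follow the one-parameter argument of \citet{WLP}. What we add is the complex weight.

\begin{lemma}\label{info}
Let $V$ be an isometry, let $D_1,\dots,D_q:A\to B\otimes E$ be arbitrary, and let $W>0$ with $\Re W=G$. Define $\alpha$ by (\ref{alpha}) and put $\beta=\sum_{ab}(W^{-1})_{ab}D_a^*VV^*D_b$. For a given strategy, let $P$ be the outcome law under the channel $\Phi_{V,V}$, and let $\dot P_a$ be its derivative in the direction $\Phi_{D_a,V}+\Phi_{V,D_a}$. For every $e:\mathcal X\to\R^q$ in $L^2(P)$,
\[
\Bigl|\sum_a\int e_a\,d\dot P_a\Bigr|\le2\Bigl(\int e^\top Ge\,dP\Bigr)^{1/2}\Bigl(\sqrt{N\|\alpha\|}+N\sqrt{\|\beta\|}\Bigr).
\]
For a parallel strategy, $\|\alpha\|$ can be replaced by $\tr\overline\sigma\alpha$.
\end{lemma}

\begin{proof}
Write $\vec D=\sum_iD|i\rangle\otimes|i\rangle$, so that $\tr_E|\vec D\rangle\langle\vec D'|=J(\Phi_{D,D'})$. Let $\Psi=\vec V^{\otimes N}$. Let $\Psi_t[D]$ be $\Psi$ with its $t$th factor replaced by $\vec D$, and put $\Psi[D]=\sum_t\Psi_t[D]$. Then
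\[
P(dx)=\langle\Psi,T(dx)\Psi\rangle,\qquad\dot P_a(dx)=2\Re\langle\Psi,T(dx)\Psi[D_a]\rangle .
\]
Put $F_k=\sum_a(W^{-1/2})_{ka}D_a$ and $z_k=\sum_ae_a(W^{1/2})_{ak}$. Then $\sum_ae_aD_a=\sum_kz_kF_k$ and $\sum_kF_k^*F_k=\alpha$. Because $e$ is real, $\sum_k|z_k|^2=e^\top We=e^\top Ge$. With the seminorm $\|\xi\|_T^2=\langle\xi,T(\mathcal X)\xi\rangle$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_a\int e_a\,d\dot P_a\Bigr|\le2\Bigl(\int e^\top Ge\,dP\Bigr)^{1/2}\Bigl(\sum_k\|\Psi[F_k]\|_T^2\Bigr)^{1/2}.
\]
Split $F_k=QF_k+VV^*F_k$, where $Q=\one-VV^*$. The maps $\Phi_{QF_k,V}$ and $\Phi_{V,QF_k}$ have traceless outputs. By Fact \ref{factw}(i), the vectors $\Psi_t[QF_k]$, $t=1,\dots,N$, are therefore orthogonal for $\|\cdot\|_T$. Fact \ref{factw}(ii), with $\gamma=\alpha-\beta\le\alpha$, gives
\[
\sum_k\|\Psi[QF_k]\|_T^2\le N\|\alpha\| ,
\]
or $N\tr\overline\sigma\alpha$ in the parallel case. It also gives $\sum_k\|\Psi_t[VV^*F_k]\|_T^2\le\|\beta\|$ for each $t$. The triangle inequality completes the proof.
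\end{proof}

For a certificate $\beta=0$. If $\widehat\psi$ is locally unbiased at $\theta$ and $e=\widehat\psi-\psi(\theta)$, the sum on the left in Lemma \ref{info} is $\tr C\psi'^\top$. So Theorem \ref{dual} already gives a Cram\'er--Rao inequality for such estimators: $NR^{(N)}(\theta)\ge\cC(\theta)$, for every $N$ and every strategy.

To remove unbiasedness we integrate by parts, and for this the certificate must vary with $\theta$. The rank of the channel and the dimension of the space of horizontal pairs can both jump. The next lemma shows that almost everywhere this does no harm.

\begin{lemma}\label{reg}
Under the conditions of Theorem \ref{lower}, the following holds for Lebesgue almost every $\theta_0\in\Theta$. There are a Borel set $S\ni\theta_0$, of density one at $\theta_0$, and a $C^1$ family of isometries $V(\theta)$ near $\theta_0$, such that:
\begin{enumerate}
\item[\rm(i)] $V(\theta)$ is a minimal dilation of $\Lambda_\theta$ for $\theta\in S$;
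\item[\rm(ii)] each horizontal pair at $\theta_0$ extends to a $C^1$ function $c(\theta)$ and a continuous function $D(\theta)$ satisfying, near $\theta_0$,
\[
\Phi_{D,V}+\Phi_{V,D}=\partial_c\Phi_{V,V},\qquad V^*D=o(|\theta-\theta_0|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=J(\Lambda_\theta)$. Suppose $J$ has rank $r$ at $\theta_1$, and let $I$ be an isometry from $\mathbb C^r$ onto its range there. Near $\theta_1$ the matrix $K=JI(I^*JI)^{-1/2}$ is defined and injective. Wherever $J$ has rank $r$ we have $KK^*=J$, because $J^{1/2}I(I^*JI)^{-1}I^*J^{1/2}$ is then the projection onto the range of $J$. Reading the columns of $K$ as Kraus operators gives $V_0(\theta):A\to B\otimes\mathbb C^r$. On a neighbourhood $O$ of $\theta_1$ put $V=V_0(V_0^*V_0)^{-1/2}$. This is a family of isometries, as smooth as the model. On $O\cap\{\operatorname{rank}J=r\}$ it equals $V_0$ and satisfies (i). Countably many such sets cover $\Theta$.

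Split each of these sets according to the rank of the real-linear map
\[
L_\theta(c,h)=V^*\bigl(\partial_cV+i(\one\otimes h)V\bigr),\qquad c\in\R^p,\quad h=h^*\text{ on }\mathbb C^r .
\]
By Lebesgue's density theorem, almost every $\theta_0$ belongs to one of the resulting sets $S$ and is a density point of it. Two $C^1$ functions that agree on $S$ then have the same derivative at $\theta_0$. In particular this holds for $\Lambda_\theta$ and $\Phi_{V,V}$.

Let $(c,D)$ be horizontal at $\theta_0$, and arrange the Kraus components of $D-\partial_cV$ as the columns of a matrix $\Delta$. By (\ref{hor}), $\Delta K^*+K\Delta^*=0$. Project on the left onto the orthogonal complement of the range of $K$. As $K^*$ is surjective, this shows that $\Delta=K\Delta_0$ for some $\Delta_0$, and then $\Delta_0+\Delta_0^*=0$. In other words $D=\partial_cV+i(\one\otimes h)V$ with $h$ self-adjoint, and $(c,h)\in\ker L_{\theta_0}$.

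If the model is $C^2$, then $L_\theta$ is $C^1$. Let $\Pi_\theta$ be the spectral projection of $L_\theta^\top L_\theta$ for its $\dim\ker L_{\theta_0}$ smallest eigenvalues. Near $\theta_0$ these are separated from the rest of the spectrum, so $\Pi_\theta$ is $C^1$. On $S$ it projects onto $\ker L_\theta$. Put
\[
(c(\theta),h(\theta))=\Pi_\theta(c,h),\qquad D(\theta)=\partial_{c(\theta)}V+i(\one\otimes h(\theta))V .
\]
The first identity in (ii) holds by construction. The function $V^*D=L_\theta\Pi_\theta(c,h)$ is $C^1$ and vanishes on $S$, which gives the second.

If $d=1$ and the model is $C^1$, then $L_\theta(c,h)$ is a continuous, purely imaginary scalar. Keep $c$ fixed and take $h(\theta)=h+iL_\theta(c,h)\one$. Then $V^*D=0$ identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We use the van Trees argument with shrinking priors, as in \citet{GL}. Choose a smooth real function $g$, supported in the unit ball, with $\int g^2=1$. For an integer $M$ put $\delta=M/\sqrt N$ and $g_N(\theta)=\delta^{-p/2}g((\theta-\theta_0)/\delta)$. By Tonelli's theorem,
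\begin{equation}\label{split}
NR^{(N)}(\pi)=\int_{\R^p} I_{M,N}(\theta_0)\,d\theta_0,\qquad I_{M,N}(\theta_0)=N\int_\Theta g_N^2\,\pi\,R^{(N)}\,d\theta .
\end{equation}
Fix $\theta_0$ as in Lemma \ref{reg} which is also a Lebesgue point of $\pi$. In what follows $M$ is fixed and $N\to\infty$.

Give $\R^q$ the norm defined by $G(\theta_0)$. Project $\widehat\psi$ onto the smallest closed ball centred at $\psi(\theta_0)$ that contains $\{\psi(\theta):|\theta-\theta_0|\le\delta\}$. For these $\theta$ the projection does not increase the error in this norm, and the new error $e$ is uniformly $O(N^{-1/2})$. Let $\widetilde\E_\theta$ denote expectation when the strategy is applied to $\Phi_{V(\theta),V(\theta)}$, and put
\[
\overline R=\int g_N^2\ \widetilde\E_\theta\bigl[e^\top G(\theta_0)e\bigr]\,d\theta=O(1/N).
\]
The two models agree on $S$, the function $G$ is continuous, and $\int g_N^2|\pi1_S-\pi(\theta_0)|\to0$. Hence
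\begin{equation}\label{loc}
I_{M,N}(\theta_0)\ge\pi(\theta_0)\,N\overline R-o(1).
\end{equation}

Take a certificate at $\theta_0$. Extend its pairs by Lemma \ref{reg}, keeping $W$ fixed. The vector field $g_N^2\sum_ac_a\widetilde\E_\theta e_a$ is $C^1$ with compact support, so its divergence integrates to zero:
\begin{equation}\label{parts}
\int g_N^2\tr C\psi'^\top d\theta=\int g_N^2\sum_a\int e_a\,d\dot P_a\,d\theta+\int\sum_a\operatorname{div}(g_N^2c_a)\,\widetilde\E_\theta e_a\,d\theta .
\end{equation}
On the support of $g_N$ we have $\alpha(\theta)=\alpha(\theta_0)+o(1)$ and $\|\beta(\theta)\|=o(1/N)$, uniformly. Put $\lambda=\|\alpha(\theta_0)\|$. By Lemma \ref{info} and Jensen's inequality, the first term on the right of (\ref{parts}) is at most $(N\overline R)^{1/2}(2\sqrt\lambda+o(1))$. For the second, note that
\[
\operatorname{div}(g_N^2c_a)=g_N(2c_a\cdot\nabla g_N+g_N\operatorname{div}c_a),\qquad\|\nabla g_N\|_{L^2}=\|\nabla g\|_{L^2}\sqrt N/M .
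\]
By Cauchy--Schwarz it is at most $(N\overline R)^{1/2}(\kappa/M+o(1))$, where $\kappa$ depends on neither $M$ nor $N$. The left side of (\ref{parts}) tends to the value of $\tr C\psi'^\top$ at $\theta_0$. From $2xy\le x^2+y^2$ we get
\[
\liminf_NN\overline R\ \ge\ 2\tr C\psi'^\top-\bigl(2\sqrt\lambda+\kappa/M\bigr)^2 .
\]
Insert this in (\ref{loc}), let $M\to\infty$, and take the supremum over certificates. By (\ref{d2}),
\[
\liminf_M\,\liminf_NI_{M,N}(\theta_0)\ge\pi(\theta_0)\,\cC(\theta_0)\quad\text{for almost every }\theta_0\in\Theta,
\]
with $0\cdot\infty=0$. Two applications of Fatou's lemma to (\ref{split}) prove (\ref{low1}).

For parallel strategies, first pass to a subsequence along which $NR^{(N)}(\pi)$ tends to its lower limit and $\overline\sigma$ tends to some $\sigma$. This $\sigma$ does not depend on $\theta_0$. The argument above then holds with $\lambda=\tr\sigma\alpha(\theta_0)$, and gives $f_{\theta_0}(\sigma)$ in place of $\cC(\theta_0)$. By (\ref{sing}) the lower limit is at least $(1-\epsilon)\E_\pi\cC(\theta,\sigma_\epsilon)$ for every $\epsilon\in(0,1)$. This proves (\ref{low2}).
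\end{proof}

\section{Asymptotically optimal strategies}

Independent inputs $\phi_\sigma$ would give the Holevo bound of the state $\rho_{\theta,\sigma}$. That bound involves the full covariance of the $X_a$, which exceeds $Z(X)$ by the covariance of the observables $\Lambda^\dagger_\theta(X_a)$ in the input. We first remove this excess. We then construct a measurement, and finally a procedure that needs no knowledge of $\theta$.

\subsection{An input with a quantum reference frame}

We superpose product inputs $v^{\otimes n}$, with $v$ near $\phi_\sigma$, and keep a coherent record of $v$ in an auxiliary system. A common rotation of the $n$ inputs can then be almost undone by acting on the record. This device is familiar from the theory of quantum reference frames \citep{BRS}. For one parameter, \citet{ZJ} attain the bound by a different route, through approximate error correction and spin squeezing.

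Let $dv$ be the uniform probability measure on the unit sphere of $A\otimes A'$. Let $\mathcal K$ be the space of homogeneous holomorphic polynomials of degree $n+m$ in $v$, viewed as a finite-dimensional subspace of $L^2(dv)$. Let $f(v)$ be the positive multiple of $\langle\phi_\sigma,v\rangle^m$ with $\int|f|^2dv=1$. The vector-valued polynomial
\begin{equation}\label{probe}
\Omega(v)=f(v)\,v^{\otimes n}
\end{equation}
is a unit vector in $(A\otimes A')^{\otimes n}\otimes\mathcal K$. It depends only on $\sigma$, $m$ and $n$. Its reduced state on each copy of $A\otimes A'$ is
\begin{equation}\label{omega}
\omega=\int|f(v)|^2\,|v\rangle\langle v|\,dv=\frac{m|\phi_\sigma\rangle\langle\phi_\sigma|+\one}{m+d^2}.
\end{equation}
The last equality follows from invariance under the unitaries fixing $\phi_\sigma$, together with $\int|\langle\phi_\sigma,v\rangle|^{2m}dv=\binom{m+d^2-1}{m}^{-1}$. Write $\rho^{(n)}_\theta=\Lambda_\theta^{\otimes n}(|\Omega\rangle\langle\Omega|)$ for the output.

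\begin{lemma}\label{frame}
Fix $\theta$ and self-adjoint $X_1,\dots,X_q$ on $B\otimes A'$. There are self-adjoint $\widetilde X_a$ on $(B\otimes A')^{\otimes n}\otimes\mathcal K$ such that, at $\theta$,
\begin{align}
\tr\bigl(\widetilde X_a\,\partial_j\rho_\theta^{(n)}\bigr)&=\tr\bigl(X_a\,\partial_j\Lambda_\theta(\omega)\bigr),\label{p1}\\
\Bigl|n\tr\bigl(\rho^{(n)}_\theta\widetilde X_a\widetilde X_b\bigr)-\tr\bigl(\omega\,\Gamma_\theta(X_a,X_b)\bigr)\Bigr|&\le\frac{m^2}{n}\|X_a\|\,\|X_b\| .\label{p2}
\end{align}
\end{lemma}

\begin{proof}
Put $H_a=\Lambda_\theta^\dagger(X_a)$, so that $\|H_a\|\le\|X_a\|$. For a polynomial $F$ define
\[
(Y_aF)(v)=i\frac{d}{ds}F(e^{isH_a}v)\Big|_{s=0}.
\]
The operator $Y_a$ preserves degree and obeys the product rule. It is self-adjoint because $dv$ is unitarily invariant. Its norm on polynomials of degree $m$ is at most $m\|H_a\|$, as one sees from the monomials in an eigenbasis of $H_a$. Let a superscript $(t)$ indicate action on the $t$th copy. Applying $Y_a$ to the function $v^{\otimes n}$ gives $-\sum_tH_a^{(t)}v^{\otimes n}$. So the operator $S_a=\sum_tH_a^{(t)}+Y_a$ satisfies
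\begin{equation}\label{cancel}
(S_a\Omega)(v)=(Y_af)(v)\,v^{\otimes n},\qquad\|S_a\Omega\|\le m\|X_a\| .
\end{equation}
The last bound does not depend on $n$.

Take $\widetilde X_a=n^{-1}(\sum_tX_a^{(t)}+Y_a)$. The reduced state on $\mathcal K$ does not depend on the channel, and each output copy has state $\Lambda_\theta(\omega)$. This gives (\ref{p1}). The adjoint of $\Lambda_\theta^{\otimes n}$ is multiplicative on operators that act on different tensor factors. Hence
\[
n^2(\Lambda_\theta^\dagger)^{\otimes n}(\widetilde X_a\widetilde X_b)=S_aS_b+\sum_t\Gamma_\theta(X_a,X_b)^{(t)} .
\]
Taking the expectation in $\Omega$ and using (\ref{cancel}) gives (\ref{p2}).
\end{proof}

\subsection{Joint measurement of sample means}

The next lemma is a local form of the known attainability of the Holevo bound for states \citep{HM,YFG}. We include a proof because we need convergence of moments with no condition on the rank. It uses Holevo's auxiliary system and Gaussian pointers; the latter are also used at arbitrary rank by \citet{WQ}.

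\begin{lemma}\label{meas}
Let $\rho_\theta$ be a $C^1$ family of finite-dimensional states. Fix $\theta_1$, a weight $G>0$ and self-adjoint $X_1,\dots,X_q$, and put $\widetilde Z_{ab}=\tr\rho_{\theta_1}X_aX_b$. There are measurements on $k$ copies, with outcome $y\in\R^q$ having finite second moments in every state, such that at $\theta_1$
\[
\lim_{k\to\infty}\partial_j\E_\theta y_a=\tr(X_a\partial_j\rho_\theta),\qquad\limsup_{k\to\infty}k\tr G\Cov_\theta(y)\le\ell_G(\widetilde Z).
\]
\end{lemma}

\begin{proof}
By a linear change of $X$ and $y$ we may take $G=\one$. We may also centre the $X_a$ at $\theta_1$, which decreases $\widetilde Z$ and leaves the derivatives unchanged. Let $\Sigma\ge\widetilde Z$ be real with $\tr\Sigma=\ell_G(\widetilde Z)$, and choose vectors $\xi_a$ with Gram matrix $\Sigma-\widetilde Z$. Give each copy an auxiliary system in a pure state $|0\rangle$ orthogonal to all $\xi_a$, and add $|\xi_a\rangle\langle0|+|0\rangle\langle\xi_a|$ to $X_a$. Means and derivatives are unchanged, and now $\tr\rho_{\theta_1}X_aX_b=\Sigma_{ab}$. In particular $\tr\rho_{\theta_1}[X_a,X_b]=0$.

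Let $\overline X_a=k^{-1}\sum_tX_a^{(t)}$ and $\tau^2=k^{-5/4}$. For $a=1,\dots,q$ in turn, perform the measurement with Kraus operators
\[
(2\pi\tau^2)^{-1/4}\exp\bigl(-(y_a-\overline X_a)^2/4\tau^2\bigr),\qquad y_a\in\R .
\]
Its outcome is distributed as that of $\overline X_a$ plus independent $N(0,\tau^2)$ noise. Averaged over outcomes, it multiplies the matrix element between eigenvalues $x,x'$ of $\overline X_a$ by $e^{-(x-x')^2/8\tau^2}$. This is the same as conjugating by $(e^{is_aX_a})^{\otimes k}$, where $s_a$ is centred normal with variance $1/(4\tau^2k^2)=k^{-3/4}/4$.

The marginal law of $y_a$ is therefore that of a noisy measurement of $\overline X_a$ in the state $\E_s(U_s\rho_\theta U_s^*)^{\otimes k}$, where $U_s=e^{is_{a-1}X_{a-1}}\cdots e^{is_1X_1}$. So
\[
\partial_j\E_\theta y_a=\E_s\tr(U_s\,\partial_j\rho_\theta\,U_s^*X_a),
\]
which has the stated limit. The function $\mu(s)=\tr(U_s\rho_{\theta_1}U_s^*X_a)$ has bounded second derivatives. It vanishes at $0$, and so does its gradient, because the commutators have mean zero. Thus $\E_s\mu(s)^2=O(k^{-3/2})$, and
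\[
k\,\E_{\theta_1}y_a^2\le\E_s\tr(U_s\rho_{\theta_1}U_s^*X_a^2)+k\,\E_s\mu(s)^2+k\tau^2\ \longrightarrow\ \Sigma_{aa}.
\]
Summing over $a$ finishes the proof.
\end{proof}

\subsection{Asymptotic attainability of the channel bound}

\begin{theorem}\label{upper}
Let the model be $C^1$ and let $\Theta_0\subset\Theta$ be compact. Suppose that $\theta\mapsto\Lambda_\theta$ is one-to-one on $\Theta_0$, with injective derivative at each point of $\Theta_0$. There is a sequence of two-round strategies and estimators for which $NR^{(N)}$ is uniformly bounded on $\Theta_0$ and
\[
\limsup_{N\to\infty}NR^{(N)}(\theta)\le\cC(\theta)\quad\text{for every }\theta\in\Theta_0 .
\]
For each $\sigma>0$ there is a sequence of parallel strategies with the same properties, with $\cC(\theta,\sigma)$ in place of $\cC(\theta)$.

If the model is also as smooth as Theorem \ref{lower} requires, then (\ref{main1}) and (\ref{main2}) hold for every probability density $\pi$ on $\Theta_0$.
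\end{theorem}

\begin{proof}
We treat both cases together, writing $b(\theta)$ for $\cC(\theta)$ or $\cC(\theta,\sigma)$. In the second case $\sigma$ stays fixed throughout. The use of a preliminary estimate is standard \citep[see][]{GM}.

\emph{Uniform choice of observables.} For $\sigma>0$, the matrices $\partial_j\rho_{\theta,\sigma}$ are linearly independent on $\Theta_0$. So there are continuous self-adjoint $\Xi_j(\theta)$ with $\tr(\Xi_i\partial_j\rho_{\theta,\sigma})=\delta_{ij}$. For any $X$, the matrices
\[
X_a+\sum_j\bigl(\psi'_{aj}(\theta)-\tr X_a\partial_j\rho_{\theta,\sigma}\bigr)\Xi_j(\theta)
\]
are feasible at $\theta$, continuous in $\theta$, and equal to $X_a$ wherever $X$ is feasible. It follows that $b$ is finite and upper semicontinuous on $\Theta_0$. Let $u>b$ be continuous on $\Theta_0$. The same construction and compactness give a constant $L_0$ such that each $\theta\in\Theta_0$ has a $\sigma$ and a feasible $X$ with $\|X_a\|\le L_0$ and $\ell_{G(\theta)}(Z(X))<u(\theta)$.

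\emph{Finitely many blocks.} Fix $\epsilon\in(0,\frac12)$ and apply Lemma \ref{frame} to these $X$. By (\ref{omega}), the left side of (\ref{p1}) is $\psi'_{aj}+O(1/m)$, and
\[
n\tr(\rho^{(n)}_\theta\widetilde X_a\widetilde X_b)=Z_{ab}(X)+O(1/m+m^2/n),
\]
uniformly on $\Theta_0$. Fix $m$ and then $n$ large enough. For each $\theta_1\in\Theta_0$, Lemma \ref{meas} applied to $\rho_\theta^{(n)}$ now gives a parallel strategy with some number $\nu=nk$ of uses, which we call a block. Its outcome $y$, with mean $\mu(\theta)$, satisfies
\begin{equation}\label{block}
\nu\tr G(\theta)\Cov_\theta(y)<u(\theta)+\epsilon,\qquad\|\mu'(\theta)-\psi'(\theta)\|<\epsilon
\end{equation}
at $\theta=\theta_1$. The first two moments of $y$ are linear in $J(\Lambda_\theta)^{\otimes\nu}$, hence $C^1$. So there is a ball in $\Theta$ around $\theta_1$ on which the second inequality holds, and on whose intersection with $\Theta_0$ the first holds. Choose finitely many blocks such that the concentric balls of half the radius cover $\Theta_0$. Let $\varrho$ be the smallest of the halved radii.

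\emph{First round.} Use the channel $\lceil\epsilon N\rceil$ times on independent maximally entangled inputs. Measure each output with a fixed informationally complete measurement with finitely many outcomes. This gives an unbiased estimator $\widehat J$ of $J(\Lambda_\theta)$ which is a mean of bounded i.i.d.\ terms. Let $\widetilde\theta\in\Theta_0$ minimize $\|J(\Lambda_{\widetilde\theta})-\widehat J\|$. The two injectivity assumptions and compactness imply that $\theta\mapsto J(\Lambda_\theta)$ has a Lipschitz inverse on $\Theta_0$. So $|\widetilde\theta-\theta|$ is at most a constant times $\|\widehat J-J(\Lambda_\theta)\|$, and
\begin{equation}\label{pilot}
\E_\theta|\widetilde\theta-\theta|^4\le\kappa^2/(\epsilon N)^2,
\end{equation}
with $\kappa$ independent of $\epsilon$, $N$ and $\theta\in\Theta_0$.

\emph{Second round.} Select a block whose half-radius ball contains $\widetilde\theta$. Repeat it $N'=\lfloor(N-\lceil\epsilon N\rceil)/\nu\rfloor$ times, let $\overline y$ be the mean outcome, and put
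\[
\widehat\psi=\overline y+(\psi-\mu)(\widetilde\theta).
\]
Given the first round, the risk is
\[
\frac{\tr G(\theta)\Cov_\theta(y)}{N'}+\zeta^\top G(\theta)\zeta,\qquad\zeta=(\psi-\mu)(\widetilde\theta)-(\psi-\mu)(\theta).
\]
This is uniformly bounded for large $N$. By (\ref{pilot}), the event $|\widetilde\theta-\theta|\ge\varrho$ therefore contributes $O(N^{-2})$ to the risk. Outside that event, both points lie in the ball of the selected block, so (\ref{block}) applies and $|\zeta|\le\epsilon|\widetilde\theta-\theta|$. Using (\ref{pilot}) again, we obtain, uniformly on $\Theta_0$,
\begin{equation}\label{final}
NR^{(N)}(\theta)\le\frac{u(\theta)+\epsilon}{1-\epsilon}+\epsilon\kappa\|G(\theta)\|+o(1).
\end{equation}

When $\sigma$ is fixed, all blocks use copies of the same input (\ref{probe}). These can be sent at the same time as the first round, because $\widetilde\theta$ only determines how the outputs are grouped and measured. The strategy is then parallel.

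\emph{Passage to the limit.} Since $b$ is upper semicontinuous, there are continuous $u_l>b$ decreasing to $b$ pointwise on $\Theta_0$. By (\ref{final}) there are $N_1<N_2<\cdots$ such that, for each $N\ge N_l$, some strategy has $NR^{(N)}\le u_l+1/l$ on $\Theta_0$. Use it for $N_l\le N<N_{l+1}$, and use a constant estimator for $N<N_1$. This gives the required sequences. Bounded convergence then yields $\limsup NR^{(N)}(\pi)\le\E_\pi b$. Together with Theorem \ref{lower}, and an infimum over $\sigma$ in the parallel case, this proves (\ref{main1}) and (\ref{main2}).
\end{proof}

The two-round sequence does not depend on $\pi$, so it is asymptotically optimal for all prior densities on $\Theta_0$ at once.

\section*{Appendix: examples}

In each example we compute the bound by giving feasible observables and matching certificates.

\subsection*{Example 1: Completely unknown isometry with erasure}

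Let $U:\mathbb C^d\to\mathbb C^{d'}$ be an unknown isometry, taken up to a phase. Its output is erased with known probability $1-\eta$, where $0<\eta\le1$:
\[
\Lambda(x)=\eta\,UxU^*+(1-\eta)(\tr x)\,|{\rm e}\rangle\langle{\rm e}|,\qquad B=\mathbb C^{d'}\oplus\mathbb C|{\rm e}\rangle .
\]
Let $\phi=\phi_{\one/d}$ and $\chi=U\phi$. We estimate $\psi=|\chi\rangle\langle\chi|$, with half the squared Hilbert--Schmidt distance as loss. This is one minus the fidelity when the estimate is a pure state. We claim that
\begin{equation}\label{ex1}
\cC=\frac{d(d'-d)}{\eta}+\frac{(d^2-1)(1-\eta)}{4\eta}.
\end{equation}

Choose coordinates whose tangent vectors $\dot U_a$ at the given point are of two kinds. The first kind are $iUH_a$, where the $d^2-1$ matrices $H_a$ are self-adjoint and traceless, with $\tr H_aH_b=d\delta_{ab}$. The second kind come in $d(d'-d)$ pairs $F_l,iF_l$. Here $F_l=\sqrt d\,|j\rangle\langle k|$, where $|k\rangle$ and $|j\rangle$ run over orthonormal bases of $\mathbb C^d$ and of the orthogonal complement of the range of $U$ in $\mathbb C^{d'}$. In these coordinates $G_0=\one$, so we may take $\psi=\theta$ and $G=\one$. Also
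\[
\sum_aH_a^2=(d^2-1)\one,\qquad\sum_lF_l^*F_l=d(d'-d)\one .
\]

For the upper bound take $\sigma=\one/d$, $t_a=\dot U_a\phi$ and $X_a=(|t_a\rangle\langle\chi|+|\chi\rangle\langle t_a|)/(2\eta)$. These are feasible, and
\[
Z_{ab}=\frac{\langle t_a,t_b\rangle}{4\eta}-\frac{\langle U^*t_a,U^*t_b\rangle}{4}.
\]
This matrix is block diagonal. It has an entry $(1-\eta)/(4\eta)$ for each $H_a$, and a block $\frac1{4\eta}\left(\begin{smallmatrix}1&i\\-i&1\end{smallmatrix}\right)$ for each $F_l$. By Fact \ref{factl}, $\ell_{\one}(Z)$ is the right side of (\ref{ex1}).

For the lower bound suppose first that $\eta<1$. Let $E=\mathbb C|0\rangle\oplus A$, let $\iota:A\to E$ be the inclusion, and take $V=\sqrt\eta\,U\otimes|0\rangle+\sqrt{1-\eta}\,|{\rm e}\rangle\otimes\iota$. The coordinate directions form horizontal pairs with
\[
i\sqrt\eta\,UH_a\otimes|0\rangle-\frac{i\eta}{\sqrt{1-\eta}}\,|{\rm e}\rangle\otimes\iota H_a,\qquad\sqrt\eta\,F_l\otimes|0\rangle,\qquad i\sqrt\eta\,F_l\otimes|0\rangle .
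\]
Scale those of the first kind by $s$, and those of the second kind by $s'$. Let $W$ be block diagonal, equal to $1$ for each $H_a$ and to $\left(\begin{smallmatrix}1&-ir\\ ir&1\end{smallmatrix}\right)$ for each $F_l$, where $0\le r<1$. Then $\alpha$ is a multiple of the identity, and the certificate has value
\[
(d^2-1)\Bigl(2s-\frac{4\eta s^2}{1-\eta}\Bigr)+d(d'-d)\Bigl(4s'-\frac{8\eta s'^2}{1+r}\Bigr).
\]
Maximizing over $s,s'$ and letting $r\to1$ gives (\ref{ex1}). For $\eta=1$, take $V=U$ and set the pairs of the first kind to zero.

For $\eta=1$ the constant $d(d'-d)$ agrees with that of \citet{YMM}. If also $d=1$, it is the pure-state constant $d'-1$ in Example 3 of \citet{GG}. For $d'>d>1$, both features of the new bound matter. Certificates with $W=G$ give at most $\tr\Re Z$, in which the first term of (\ref{ex1}) is halved. Independent maximally entangled inputs give the Holevo bound of the output state, which the same calculation shows to be larger than (\ref{ex1}) by $(d^2-1)/4$.

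\subsection*{Example 2: One round is not enough}

Let $d=2$ and $\theta\in(0,1)^2$. The channel reads its input $i\in\{1,2\}$ and reports it, together with the toss of a coin with success probability $\theta_i$:
\[
\Lambda_\theta(x)=\sum_i\langle i|x|i\rangle\ |i\rangle\langle i|\otimes\operatorname{diag}(\theta_i,1-\theta_i).
\]
This is the classical problem of allocating a sample between two populations. Take $\psi=\theta$ and $G=\one$, and put $v_i=\theta_i(1-\theta_i)$.

The observables $X_i=\sigma_{ii}^{-1}|i\rangle\langle i|\otimes\operatorname{diag}(1-\theta_i,-\theta_i)$ are feasible, with $Z=\operatorname{diag}(v_i/\sigma_{ii})$. For the dual, let $V$ be the dilation that copies the classical output to $E$, with the square roots of the probabilities as amplitudes. Then $V^*\partial_iV=0$ and $(\partial_iV)^*\partial_iV=|i\rangle\langle i|/(4v_i)$. Taking $W=\one$ and $D_i=(v_i/\sigma_{ii})\partial_iV$ in (\ref{d1}) shows that
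\[
\cC(\theta,\sigma)=v_1/\sigma_{11}+v_2/\sigma_{22}.
\]
The limits (\ref{main1}) and (\ref{main2}) are therefore
\[
\E_\pi\bigl(\sqrt{v_1}+\sqrt{v_2}\bigr)^2\qquad\text{and}\qquad\bigl(\sqrt{\E_\pi v_1}+\sqrt{\E_\pi v_2}\bigr)^2 .
\]
By Cauchy--Schwarz the first is strictly smaller for every prior density, since the level sets of $v_1/v_2$ have measure zero. So the second round in Theorem \ref{upper} cannot in general be dropped.

\end{document}
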